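\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Jac}{\operatorname{Jac}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\medskip\centerline{\bf Proof:}\nopagebreak\medskip\noindent\ignorespaces}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{On integrability and self-duality: nonlinear wave systems with any number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study translation-invariant nonlinear systems in $d\geq 3$ independent variables whose linear part is a sum of wave and Dirac operators. The number of components and the order of the nonlinear terms are arbitrary. The class contains the systems associated with fourfolds in ${\bf Gr}(3,5)$, and also systems with multiple characteristics, such as the self-dual Yang-Mills and Manakov-Santini equations. Following Zakharov and Schulman, we call a system integrable if its multi-wave solutions have pairwise resonances only. Working with formal power series in the field, we prove a form of Ward's conjecture for this class.
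\begin{itemize}
\item For $d=3,4$, a system is integrable if and only if it has a Lax pair of self-dual Yang-Mills type. The gauge algebra is read off from the quadratic terms.
\item An integrable system is determined, up to a change of variables, by its quadratic terms, and we describe the quadratic terms that occur. For $d\geq5$, a wave created by an interaction never interacts again.
\item The simple factors of the gauge algebra are of eight types. In 3D they are represented by Ward's chiral model and the Pavlov, dispersionless KP and Manakov-Santini equations. In 4D they are represented by the self-dual Yang-Mills, four-dimensional Pavlov, heavenly and hyper-Hermitian equations.
\end{itemize}
For fourfolds in ${\bf Gr}(3,5)$, our notion of integrability coincides with integrability by hydrodynamic reductions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}

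Ward \cite{Ward85} suggested that many, and perhaps all, integrable differential equations come from the self-duality equations or their generalisations. Much of the evidence consists of examples \cite{MW}. For dispersionless equations there are also theorems that derive self-duality from integrability. Doubrov, Ferapontov, Kruglikov and Novikov \cite{DFKN} considered the first-order systems associated with fourfolds in ${\bf Gr}(3,5)$. They showed that integrability by hydrodynamic reductions \cite{FK} forces a Lax pair and Einstein-Weyl geometry. They later obtained a similar result for sixfolds in ${\bf Gr}(4,6)$ and self-dual conformal geometry \cite{DFKN2}; see also \cite{FerKrug, CK}.

In the systems of \cite{DFKN, DFKN2}, each characteristic covector carries a single wave. Several of the principal equations of twistor theory have multiple characteristics instead, and then the conformal structure cannot decide integrability. For instance, all semilinear wave systems have the same flat conformal structure. We address two questions with no restriction on the multiplicity:
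\begin{itemize}
\item Is every integrable nonlinear wave system a self-duality equation?
\item Are there simple building blocks beyond those already known?
\end{itemize}

Let $Q$ be a non-degenerate quadratic form on $\C^d$, $d\geq3$. Let $\cone$ be its null cone, and put $\Box=Q(\partial)$. We consider systems
\begin{equation}\label{main}
P(\partial)u=F(u)=\sum_{n\geq2}\frac1{n!}F_n(u,\dots,u),\qquad u\in\C^r.
\end{equation}
Each $F_n$ is a symmetric $n$-linear differential operator of any order with constant coefficients. The matrix $P$ is block diagonal. Each block is either $Q$ or a Dirac operator, that is, a square matrix of linear forms whose product with another such matrix is $Q\cdot{\rm Id}$. Thus
$$PP^\sharp=P^\sharp P=Q\cdot{\rm Id}$$
for a polynomial matrix $P^\sharp$. The multiplicity $m=\dim\ker P(\xi)$ is the same for all $\xi\in\cone\setminus0$. The non-degenerate systems of \cite{DFKN, DFKN2} take this form near a linear solution, and sigma models take it near a constant one.

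All series in $u$ are formal. Two systems are {\it equivalent} if a change of variables $u\mapsto u+\phi_2(u,u)+\dots$, with constant-coefficient differential operators $\phi_n$, takes one to the other up to an invertible differential recombination of the equations.

\subsection{Multi-wave solutions and integrability}

A {\it wave} is a pair $(\xi,a)$ with $Q(\xi)=0$ and $P(\xi)a=0$. Take generic waves $(\xi_i,a_i)$, $i\in I=\{1,\dots,n\}$, and commuting parameters $\epsilon_i$ with $\epsilon_i^2=0$. For nonempty $J\subset I$ put $\xi_J=\sum_{i\in J}\xi_i$ and $\epsilon_J=\prod_{i\in J}\epsilon_i$. System (\ref{main}) has a unique solution
$$u=\sum_J u_J\,\epsilon_J\,e^{\xi_J\cdot{\bf x}},\qquad u_{\{i\}}=a_i,$$
which we call the {\it multi-wave solution} (the perturbiner of \cite{RS}). It is given by the recursion
\begin{equation}\label{rec}
P(\xi_J)u_J=S_J:=\sum F_p(u_{J_1},\dots,u_{J_p}).
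\end{equation}
The sum is over partitions of $J$ into $p\geq2$ blocks, and $F_p$ is replaced by its symbol. So $u_J=P^\sharp(\xi_J)S_J/Q(\xi_J)$ generally has a pole at every resonance $Q(\xi_J)=0$. Put $q_{ij}=Q(\xi_i+\xi_j)$ and $\Delta=\prod_{i<j}q_{ij}$.

\medskip

\noindent{\bf Definition.} System (\ref{main}) is {\it integrable} if the following condition holds for every $n\geq3$:
\begin{equation}\tag{$W_n$}
\Delta\, u_I\ \text{ is a polynomial function of the waves.}
\end{equation}

In other words, three or more generic waves never create a new one. This is the criterion of Zakharov and Schulman \cite{ZS}, imposed for complex momenta. In the language of field theory, all tree amplitudes with at least four legs vanish. Two waves may still interact, through the {\it resonant product}
\begin{equation}\label{circ}
a_1\circ a_2=P^\sharp(\xi_1+\xi_2)F_2(a_1,a_2)\mod q_{12}.
\end{equation}
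Modulo $q_{12}$, the pair $(\xi_1+\xi_2,\ a_1\circ a_2)$ is again a wave.

\subsection{Gauge algebras and Lax pairs}\label{sec:gauge}

For $d=3,4$ we use the following notation, where $\lambda$ is the spectral parameter:
$$
\begin{array}{lllll}
d=3: & \Box=\partial_x\partial_t-\partial_y^2, & D_y=\partial_y-\lambda\partial_x, & D_t=\partial_t-\lambda^2\partial_x, & k=\xi_x;\\[1mm]
d=4: & \Box=\partial_x\partial_t-\partial_y\partial_z, & D_y=\partial_y-\lambda\partial_x, & D_t=\partial_t-\lambda\partial_z, & k=(\xi_x,\xi_z).
\end{array}
$$
Write $\kappa=\xi_x$. A null covector $\xi_i$ with $\kappa_i\neq0$ is determined by $k_i$ and $\lambda_i=(\xi_i)_y/\kappa_i$. In these coordinates
$$q_{12}=k_1k_2(\lambda_2-\lambda_1)^2\quad(d=3),\qquad q_{12}=(k_1\wedge k_2)(\lambda_2-\lambda_1)\quad(d=4).$$
For $d=4$ the two factors correspond to the two families of null planes. They are exchanged by the change of orientation $y\leftrightarrow z$.

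In these dimensions every Dirac operator is, in suitable bases, a sum of blocks
$\left(\begin{smallmatrix}\xi_y&-\xi_x\\ \xi_t&-\xi_z\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}\xi_z&-\xi_x\\ \xi_t&-\xi_y\end{smallmatrix}\right)$, where $z=y$ if $d=3$. Let $\pi:\C^r\to\C^m$ forget the second component of each such block. It identifies $\ker P(\xi)$ with $\C^m$ for null $\xi$ with $\kappa\neq0$.

Let $\K$ be the algebraic closure of $\C(\lambda)$, and let a prime denote $d/d\lambda$. For $k\in\C^{d-2}$ put $\g_k=\K^m$. We think of $f\in\g_k$ as the function $f(\lambda)e^{\xi_xx}$, respectively $f(\lambda)e^{\xi_xx+\xi_zz}$, on twistor space. A {\it gauge algebra} $\g$ of rank $m$ is a Lie bracket $\g_k\times\g_l\to\g_{k+l}$, defined for generic $k,l$, of the form
\begin{equation}\label{bracket}
[f,g]=k\,f\cdot g'-l\,f'\cdot g+B(f,g)\quad(d=3),\qquad [f,g]=B(f,g)\quad(d=4).
\end{equation}
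Here $f\cdot g$ and $B(f,g)$ are $\K$-bilinear and rational in $k,l$. For $d=3$ we require denominators of the form $p(k)p(l)p(k+l)$ with $p\in\K[k]$. The operators $D_y$ and $D_t$ are derivations of any bracket (\ref{bracket}), whether or not it satisfies the Jacobi identity.

Isomorphisms of gauge algebras are changes of frame by matrices in $GL_m(\K(k))$. A {\it subbundle} is a subspace $U\subset\K(k)^m$. It has fibres $U_k\subset\g_k$ for generic $k$, and it is an {\it ideal} if $[U_k,\g_l]\subset U_{k+l}$. A gauge algebra is {\it simple} if it is non-abelian and has no proper nonzero ideals. Since the rank is finite, every gauge algebra has a subnormal series with simple or abelian factors.

The resonant product defines a skew-symmetric bracket of the form (\ref{bracket}). With $f_i=\pi a_i$, we set
\begin{equation}\label{vertex}
\begin{array}{lll}
d=3:&\pi(a_1\circ a_2)=k_1k_2\big((k_1+k_2)\,f_1\cdot f_2+(\lambda_2-\lambda_1)B(f_1,f_2)\big)&\bmod\ (\lambda_2-\lambda_1)^2,\\[1mm]
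d=4:&\pi(a_1\circ a_2)=(k_1\wedge k_2)\,B(f_1,f_2)&\bmod\ (\lambda_2-\lambda_1).
\end{array}
\end{equation}
The structure constants are evaluated at $\lambda=(\kappa_1\lambda_1+\kappa_2\lambda_2)/(\kappa_1+\kappa_2)$, the parameter of the outgoing wave.

Lax pairs in more than two dimensions usually involve $\partial_x^{-1}$, compare \cite{MY}. We call a series in $u$ {\it quasi-local} if the symbol of each term is a polynomial in $\lambda,\xi_1,\dots,\xi_n$ divided by a product of sums $\kappa_J$. For $d=4$ we also permit the denominators $k_J\wedge k_{J'}$ with disjoint $J,J'$, since $B$ itself may contain them. A {\it self-dual Lax pair} for (\ref{main}) is a pair $D_y+A_y,\ D_t+A_t$ with the following two properties. First, $A_y$ and $A_t$ are quasi-local series with values in a gauge algebra of rank $m$, and their linear terms are
\begin{equation}\label{lin}
A_y=\pi u_x+\dots,\qquad A_t=\pi(u_y+\lambda u_x)+\dots\ \ (d=3),\qquad A_t=\pi u_z+\dots\ \ (d=4).
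\end{equation}
Second, the curvature
$$Z=D_yA_t-D_tA_y+[A_y,A_t]=-\Box\,\pi u+\dots$$
vanishes by virtue of (\ref{main}). This is the Lax pair of the self-dual Yang-Mills equations, or of their reduction to 3D, generalised so that the bracket and the potentials may depend on $\lambda$.

\subsection{Summary of the main results}

Our first result is a form of Ward's conjecture.

\begin{theorem}\label{thm1}
Let $d=3$ or $4$. System (\ref{main}) is integrable if and only if it has a self-dual Lax pair. For an integrable system, (\ref{vertex}) defines a gauge algebra, and the Lax pair can be taken with values in it. If $d=4$ and the resonant product vanishes for $k_1\wedge k_2=0$, the denominators $k_J\wedge k_{J'}$ are not needed.
\end{theorem}

The second result reduces the classification to algebraic conditions on the quadratic terms.

\begin{theorem}\label{thm2}
An integrable system (\ref{main}) is determined up to equivalence by $P$ and its resonant product. A quadratic term $F_2$ extends to an integrable system if and only if the following holds.

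\noindent{\bf (a)} For $d\geq5$: $(a_1\circ a_2)\circ a_3=0$.

\noindent{\bf (b)} For $d=4$: the bracket (\ref{vertex}) satisfies the Jacobi identity for both orientations, and $(a_1\circ a_2)\circ a_3=0$ whenever the two products are taken in null planes of opposite families.

\noindent{\bf (c)} For $d=3$: the bracket (\ref{vertex}) satisfies the Jacobi identity, and the restriction of $P^\sharp S_{123}$ to $Q(\xi_{123})=0$ has no pole along $\xi_1+\xi_2=0$.
\end{theorem}

The third result identifies the building blocks.

\begin{theorem}\label{thm3}
Every simple gauge algebra is isomorphic to one of those in Table 1. Thus the gauge algebra of any integrable system in 3D or 4D is an iterated extension of abelian algebras and algebras of these eight types.
\end{theorem}

\begin{center}
{\footnotesize Table 1: Simple gauge algebras ($\mathfrak s$ is a simple finite-dimensional Lie algebra; $c,c_1,c_2\in\K$)}

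\medskip
{\footnotesize
\begin{tabular}{|c|c|l|c|l|}\hline
$d$ & Type & Elements & Rank & Example\\ \hline
3 & I & $\mathfrak s$-valued functions & $\dim\mathfrak s$ & $\Box u=[u_x,u_y]$ (chiral model \cite{Ward88})\\
3 & II & $f\partial_x$ & 1 & $\Box u=u_xu_{xy}-u_yu_{xx}$ (Pavlov \cite{Pav})\\
3 & III & $f_x\partial_\lambda-(f'+cf)\partial_x$ & 1 & $\Box u=u_xu_{xx}$ (dispersionless KP)\\
3 & IV & $f\partial_\lambda+(g-\partial_x^{-1}f')\partial_x$ & 2 & system (\ref{MS}) (Manakov-Santini \cite{MS})\\ \hline
4 & I & $\mathfrak s$-valued functions & $\dim\mathfrak s$ & $\Box u=[u_x,u_z]$ (self-dual Yang-Mills)\\
4 & II & $f(c_1\partial_x+c_2\partial_z)$, $(c_1,c_2)\neq0$ & 1 & $\Box u=u_xu_{xz}-u_zu_{xx}$ (4D Pavlov, see \cite{DFKN2})\\
4 & III & $(f_x+c_1f)\partial_z-(f_z+c_2f)\partial_x$ & 1 & $\Box u=u_{xx}u_{zz}-u_{xz}^2$ (heavenly \cite{Pleb})\\
4 & IV & $f\partial_x+g\partial_z$ & 2 & $\Box u=[u_x,u_z]$ (hyper-Hermitian \cite{Dun})\\ \hline
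\end{tabular}}
\end{center}

Types II, III and IV are vector fields on a line, area-preserving vector fields on a plane, and all vector fields on a plane. In particular, a simple factor of rank greater than two is always of Yang-Mills type.

All eight types occur. Indeed, if the structure constants do not depend on $\lambda$, the linear terms (\ref{lin}) already form a Lax pair for
$$\Box u=B(u_x,u_y)+u_x\cdot u_{xx}\quad(d=3),\qquad \Box u=B(u_x,u_z)\quad(d=4).$$
This gives the last column of Table 1. For $d=3$, type IV and $u=(w,v)$, it gives
\begin{equation}\label{MS}
\Box w=(ww_x)_x+v_xw_{xy}-v_yw_{xx},\qquad \Box v=wv_{xx}+v_xv_{xy}-v_yv_{xx},
\end{equation}
the system that governs generic Einstein-Weyl structures \cite{DFK}.

The closest earlier work concerns chiral field theories in 4D. Ponomarev \cite{Pon} obtained a gauge algebra by dividing a chiral cubic vertex by $k_1\wedge k_2$, as in the second line of (\ref{vertex}). He derived its Jacobi identity from Lorentz invariance and wrote the field equations in self-dual Yang-Mills form. Monteiro \cite{Mon} explained that this structure makes tree amplitudes vanish, and connected it with Ward's conjecture. The relation between the Jacobi identity and four-point amplitudes of such theories is studied in \cite{RSYV, Ser}. We assume no Lorentz invariance, Lagrangian or chirality, and we allow arbitrary higher terms. We also treat $d=3$, where the resonance is a double zero and the bracket differentiates in $\lambda$.

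When the bracket does not differentiate in $\lambda$, we reduce Theorem \ref{thm3} to the classification of simple Lie pseudoalgebras by Bakalov, D'Andrea and Kac \cite{BDK, DK}. The remaining case contains the dispersionless KP and Manakov-Santini equations, and needs a separate argument.

Theorems \ref{thm1} and \ref{thm2} are proved in Sect.~\ref{sec:cond} and \ref{sec:lax}, and Theorem \ref{thm3} in Sect.~\ref{sec:class}. In Sect.~\ref{sec:gr} we return to ${\bf Gr}(3,5)$.

\section{Integrability conditions}\label{sec:cond}

\subsection{Resonance varieties}

Let $Y_n\subset\cone^n$ be the hypersurface $Q(\xi_I)=0$. Let $M_n$ be the module of polynomials in $\xi_i,a_i$ that are linear in each $a_i$, taken modulo the relations $P(\xi_i)a_i=0$. The module $M_1$ is the cokernel of an injective square matrix. Hence $M_n=M_1^{\otimes n}$ has a free resolution of length $n$ over $\C[\xi_1,\dots,\xi_n]$. Its support $\cone^n$ has codimension $n$, so it is Cohen-Macaulay. Consequently $M_n/q_{12}M_n$, $M_n/Q(\xi_I)M_n$ and
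$$\mathcal V_n=M_n^r/P(\xi_I)M_n^r$$
are Cohen-Macaulay too. The last two are supported on $Y_n$.

We use two standard properties of such modules. An element is zero if it is zero at the generic points of the support. A rational section is regular if it is regular in codimension one. Below, $\eta=\xi_1+\xi_2$.

\begin{lemma}\label{geom}
Let $n\geq3$.

\noindent(a) If $J\subsetneq I$ and $|J|\geq2$, then $Q(\xi_J)$ vanishes on no component of $Y_n$.

\noindent(b) Every component of $Y_n\cap\{q_{12}=0\}$ is the closure of a set
$$X(\Gamma,\Gamma')=\{(\xi_1,\xi_2)\in\Gamma,\ \ (\eta,\xi_3,\dots,\xi_n)\in\Gamma',\ \ \eta\neq0\},$$
where $\Gamma$ and $\Gamma'$ are components of $Y_2$ and $Y_{n-1}$. The only exception is the component $\eta=0$ for $n=d=3$.

\noindent(c) If $n\geq4$, none of the other $q_{ij}$, and none of the $Q(\eta+\xi_j)$ with $j\geq3$, vanishes identically on $X(\Gamma,\Gamma')$.
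\end{lemma}

\begin{pf}
(a) The set $\xi_J=0$ has codimension at least $d-1\geq2$ in $\cone^n$. So $\xi_J\neq0$ at a general point of any component of $\{Q(\xi_J)=0\}$. The covectors $\xi_i$ with $i\notin J$ vary freely on this component, and can be chosen so that $Q(\xi_I)\neq0$.

(b) The component in question is a hypersurface in some $\Gamma\times\cone^{n-2}$. The set $\eta=0$ has codimension $d-2$ in $\Gamma$. For $n\geq4$, the equation $Q(\xi_3+\dots+\xi_n)=0$ raises the codimension by one more. So $\eta\not\equiv0$ on the component, apart from the stated exception.

The group $\C^*\cdot SO(d)$ is transitive on $\cone\setminus0$, so $\eta$ makes $\Gamma\cap\{\eta\neq0\}$ a fibre bundle over $\cone\setminus0$. The fibre is a component of $\cone\cap\eta^\perp$: a line if $d=3$, one of two planes if $d=4$, and an irreducible cone if $d\geq5$. Hence each $X(\Gamma,\Gamma')$ is irreducible, and (b) follows.

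(c) For $Q(\eta+\xi_j)$, and for $q_{ij}$ with $i,j\geq3$, apply (a) to $Y_{n-1}$. Each fibre contains the point $\xi_1=\xi_2=\eta/2$, where $q_{1j}=q_{2j}=\frac12Q(\eta+\xi_j)$.
\end{pf}

Suppose that $(W_j)$ holds for $3\leq j<n$. Then $\Delta S_I\in M_n^r$, because the blocks in (\ref{rec}) are disjoint. By Lemma \ref{geom}(a), $S_I$ defines a rational section of $\mathcal V_n$. Condition $(W_n)$ says that this section is zero. Equivalently, $u_I$ has no pole along $Y_n$.

The next lemma is the usual factorisation of tree diagrams. Its use as a consistency test is familiar from the theory of scattering amplitudes, see \cite{BC}.

\begin{lemma}\label{fact}
Let $n\geq3$, and suppose that $(W_j)$ holds for $3\leq j<n$. Let $I'$ be the collection of $n-1$ waves obtained by replacing the first two with $(\eta,a_1\circ a_2)$. Then $q_{12}S_I=S_{I'}$ modulo $q_{12}$, wherever the other $q_{ij}$ and the $Q(\eta+\xi_j)$, $j\geq 3$, are invertible.
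\end{lemma}

\begin{pf}
It suffices to work at the generic point of $\Gamma\times\cone^{n-2}$. There $Q(\xi_J)$ is invertible for all $J\neq\{1,2\}$ with $|J|\geq2$, as one sees by setting all but two of the covectors equal to zero. Multiply (\ref{rec}) by $q_{12}$ and reduce modulo $q_{12}$. Only partitions with $1$ and $2$ in the same block survive. Since $q_{12}u_{12}=a_1\circ a_2$, what remains is the recursion (\ref{rec}) for $I'$.
\end{pf}

\subsection{Reduction to three waves}

\begin{proposition}\label{three}
(a) If $(W_3)$ holds, then $F_4,F_5,\dots$ can be chosen so that the system is integrable.

\noindent(b) Integrable systems with the same $P$ and the same resonant product are equivalent.
\end{proposition}

\begin{pf}
(a) Let $n\geq4$, and suppose that $(W_j)$ holds for $j<n$. The section $S_I$ of $\mathcal V_n$ can have poles only where some $q_{ij}$ vanishes, say $q_{12}$. Consider the generic point of a component of $Y_n\cap\{q_{12}=0\}$. There Lemmas \ref{geom} and \ref{fact} give
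$$q_{12}S_I=S_{I'}=P(\xi_I)u_{I'}\mod q_{12},$$
and $u_{I'}$ is regular by $(W_{n-1})$. So $S_I$ is regular in codimension one, and belongs to $\mathcal V_n$. It is symmetric in the waves, and is therefore represented by a symmetric polynomial symbol. Subtracting this symbol from $F_n$ gives $(W_n)$.

(b) Let $n$ be the lowest degree in which the right-hand sides $F$ and $\tilde F$ differ. We claim that $F_n-\tilde F_n$ is zero in $\mathcal V_n$. For $n\geq3$ it equals $S_I-\tilde S_I$, and the claim follows from $(W_n)$. For $n=2$ we have $P^\sharp(F_2-\tilde F_2)=q_{12}\phi$ for some $\phi\in M_2^r$, so $F_2-\tilde F_2=P\phi$.

Thus $F_n-\tilde F_n$ is the sum of a term $P(\partial)\phi_n(u,\dots,u)$ and of terms containing $P(\partial)u$ or its derivatives. A change of variables of degree $n$ removes the former. Replacing $P(\partial)u$ by $F(u)$ moves the latter to a higher degree. Both operations take multi-wave solutions to multi-wave solutions and preserve integrability. We conclude by induction on $n$.
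\end{pf}

\section{Lax pairs and the Jacobi identity}\label{sec:lax}

\subsection{Curvature on multi-wave solutions}

Let $d=3$ or $4$. We use the coordinates $\lambda_i,k_i$ and keep the vectors $f_i=\pi a_i\in\C^m$ fixed. Let $\mathcal R_n$ be the ring of polynomials in $\lambda,\lambda_i,k_i$ with the permitted denominators inverted. Restricted to waves, quasi-local symbols are exactly the multilinear functions of the $f_i$ with coefficients in $\mathcal R_n$.

Let $\mathfrak p_n\subset\mathcal R_n$ be the ideal generated by the symbols $D_y(\xi_I)$ and $D_t(\xi_I)$. The first generator eliminates $\lambda$, after which the second becomes $Q(\xi_I)/\kappa_I$. So $\mathcal R_n/\mathfrak p_n$ is the coordinate ring of an open subset of $Y_n$.

For $n\geq3$ the variety $Y_n$ is reduced and irreducible. Indeed, its components are $SO(d)$-invariant, so none lies in $\{\kappa_i=0\}$. In our coordinates
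$$Q(\xi_I)=\sum_{i<j}k_ik_j(\lambda_i-\lambda_j)^2\quad(d=3),\qquad Q(\xi_I)=\sum_i\lambda_i\,k_I\wedge k_i\quad(d=4).$$
Both are forms in the $\lambda_i$ with coprime coefficients. The second is linear. The first has rank $n-1$, and for $n=3$ its discriminant $k_1k_2k_3k_I$ is not a square. So both polynomials are irreducible.

Fix $n\geq3$. Let $\mathcal O$ be the local ring of $\mathcal R_n$ at the prime $\mathfrak p_n$, and let $\equiv$ denote congruence modulo its maximal ideal. The ring $\mathcal O$ is preserved by $d/d\lambda$. It contains the field $\LL=\C(\lambda,k_1,\dots,k_n)$, because $\mathfrak p_n$ vanishes when all $\lambda_i=\lambda$.

Consider a quasi-local one-form $A=A_ydy+A_tdt$ with linear terms (\ref{lin}). Put $D=dy\,D_y+dt\,D_t$, and identify $Z$ with $DA+\frac12[A,A]$. Let $A_J$ and $Z_J$ be the components of $A$ and $Z$ on the multi-wave solution. We need two observations.

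\medskip

\noindent{\bf (i)} {\it For $J\subsetneq I$, the form $A_J$ has coefficients in $\mathcal O$. Every $D$-closed one-form over $\mathcal O$ with momentum $\xi_J$ is $D$-exact over $\mathcal O$.}

The first claim follows from Lemma \ref{geom}(a). For the second, it suffices that one of $D_y(\xi_J)$, $D_t(\xi_J)$ is a unit. Otherwise $Q(\xi_J)\equiv Q(\xi_{I\setminus J})\equiv0$, which contradicts the same lemma.

\medskip

\noindent{\bf (ii)} {\it If $Z$ is quasi-local and $Z_J=0$ for $|J|<n$, then $Z_I\in\mathcal R_n^m$.}

If the lowest term of $Z$ has degree less than $n$, its symbol vanishes on waves. So it is a sum of terms containing $P(\partial)u$. Replacing $P(\partial)u$ by $F(u)$ raises the degree and changes no $Z_J$. Eventually $Z$ starts in degree $n$, and $Z_I$ is the symbol of that term. The same argument shows that $Z$ vanishes by virtue of (\ref{main}) exactly when all $Z_J$ vanish.

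\begin{lemma}\label{curv}
Let $n\geq3$, and suppose that $Z_J=0$ for $|J|<n$. If the bracket satisfies the Jacobi identity, then
\begin{equation}\label{ZI}
Z_I\equiv-\pi P^\sharp S_I.
\end{equation}
For $n=3$ and any skew-symmetric bracket (\ref{bracket}), we have $Z_{123}\equiv-\pi P^\sharp S_{123}+G$, where
$$G=\Jac(\varphi_1,A_{y,2},A_{t,3})-\Jac(\varphi_1,A_{t,2},A_{y,3}),\qquad \varphi_1=\frac{f_1}{\lambda_1-\lambda},$$
and $\Jac(e,f,g)=[e,[f,g]]-[[e,f],g]-[f,[e,g]]$.
\end{lemma}

\begin{pf}
The only term of $A_I$ that may lie outside $\mathcal O$ is the linear part (\ref{lin}) applied to $u_I$. In the component $I$, the image under $D$ of any form over $\mathcal O$ is $\equiv0$. Hence $DA_I\equiv-Q(\xi_I)\pi u_I=-\pi P^\sharp S_I$. It remains to compute $\frac12[A,A]_I$.

Assume the Jacobi identity. For $\psi=\sum_{J\subsetneq I}\psi_J\epsilon_Je^{\xi_J\cdot{\bf x}}$, the pure gauge connection
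$$\hat A=\sum_{j\geq0}\frac{(-\ad\psi)^j}{(j+1)!}D\psi$$
is flat. Using (i) and $Z_J=0$, we can choose $\psi_J\in\mathcal O^m$ successively so that $\hat A_J=A_J$ for all $J\subsetneq I$. Then $\frac12[A,A]_I=\frac12[\hat A,\hat A]_I=-D\hat A_I\equiv0$.

Now let $n=3$, with no assumption on $\Jac$. We have $A_1=D\varphi_1$, $DA_j=0$ and $DA_{ij}=-[A_i,A_j]$. By (i), the form $A_{1j}+[\varphi_1,A_j]$ is exact. Therefore
\begin{gather*}
[A_{12},A_3]\equiv-[[\varphi_1,A_2],A_3],\qquad [A_2,A_{13}]\equiv-[A_2,[\varphi_1,A_3]],\\
[A_1,A_{23}]\equiv-[\varphi_1,DA_{23}]=[\varphi_1,[A_2,A_3]].
\end{gather*}
The sum of these three terms is $G\,dy\wedge dt$.
\end{pf}

Put $s_i=\lambda_i-\lambda$.

\begin{lemma}\label{jac}
If $G$ is congruent to a polynomial in $s_1,s_2,s_3$ over $\LL$ for all $f_1,f_2,f_3$, then $\Jac=0$.
\end{lemma}

\begin{pf}
For $d=4$ we have $\LL[s_1,s_2,s_3]/\mathfrak p_3=\LL[s_1]$ and $G=(k_2\wedge k_3)\Jac(f_1,f_2,f_3)/s_1$. The claim follows.

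For $d=3$, the ideal $\mathfrak p_3$ is generated by $\sum k_is_i$ and $\sum k_is_i^2$. With $\tau=s_3-s_2$, the quotient ring is $\LL[s_1,\tau]/(k_1k_Is_1^2+k_2k_3\tau^2)$. It has the basis $s_1^j,\ s_1^j\tau$, $j\geq0$. Since $\Jac$ is a tridifferential operator in $\lambda$, for $h_i\in\K$ we can write
$$\Jac(h_1f_1,h_2f_2,h_3f_3)=\ell\big(h_1(\lambda+s_1)\,h_2(\lambda+s_2)\,h_3(\lambda+s_3)\big).$$
Here $\ell$ is a vector-valued linear function of finitely many Taylor coefficients in $s$, defined over $\LL$. It vanishes on $\mathfrak p_3$, because $\lambda\partial_x$ and $\lambda^2\partial_x$ are derivations of the bracket.

Substituting $\varphi_1=f_1/(\lambda_1-\lambda)$, $A_{y,i}=k_if_i$ and $A_{t,i}=k_i(\lambda_i+\lambda)f_i$, we find
$$G=k_2k_3\sum_{j\geq0}s_1^{-j-1}\big(\tau\,\ell(s_1^j)+\ell(s_1^j\tau)\big).$$
The elements $s_1^j,\ s_1^j\tau$, $j\in\mathbb Z$, are linearly independent over $\LL$ in the residue field of $\mathcal O$. So $\ell$ vanishes on the whole basis.
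\end{pf}

\subsection{Proof of Theorem \ref{thm1}}

Suppose that a self-dual Lax pair exists. By (\ref{ZI}), $\pi P^\sharp S_I$ vanishes on $Y_n$ for $n\geq3$. On $Y_n$ the vector $P^\sharp S_I$ lies in $\ker P(\xi_I)$, where $\pi$ is generically injective. So $P^\sharp S_I$ vanishes on the reduced hypersurface $Y_n$, and $u_I$ has no pole along it. Induction on $n$ gives $(W_n)$.

For the converse, take the bracket (\ref{vertex}). Its structure constants have only permitted denominators. We construct $A$ degree by degree, starting from the linear terms (\ref{lin}), for which $Z_{\{i\}}=0$. Adding a term of degree $n$ to $A$ changes $Z_I$ by an arbitrary symmetric expression with coefficients in $\mathfrak p_n$, and leaves the lower components unchanged. So at each step it suffices to show that $Z_I$ vanishes modulo $\mathfrak p_n$.

For $n=2$ we have, modulo $\mathfrak p_2$,
$$Z_{12}=-\pi(a_1\circ a_2)+[A_{y,1},A_{t,2}]-[A_{t,1},A_{y,2}].$$
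The last two terms add up to the right-hand side of (\ref{vertex}), so $Z_{12}$ vanishes modulo $\mathfrak p_2$. For $d=4$ this uses that $k_1\wedge k_2$ is inverted. However, suppose that the resonant product vanishes for $k_1\wedge k_2=0$. Then $B$ has no pole there, and $Z_{12}$ vanishes on both components of the reduced variety $Y_2$. In that case the whole construction works without the denominators $k_J\wedge k_{J'}$.

So far integrability has not been used. For $n=3$, condition $(W_3)$ and Lemma \ref{curv} give $G\equiv Z_{123}$, which is a polynomial in the $s_i$ by (ii). By Lemma \ref{jac}, the bracket satisfies the Jacobi identity. For every $n\geq3$, formula (\ref{ZI}) and $(W_n)$ now give $Z_I\equiv0$. By (ii), the coefficients of $Z_I$ lie in $\mathcal R_n$, and hence in $\mathfrak p_n$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm2}}

Uniqueness is Proposition \ref{three}(b). By Proposition \ref{three}(a), $F_2$ extends to an integrable system exactly when $(W_3)$ holds for some $F_3$. This means that $S_{123}$ is a regular section of $\mathcal V_3$.

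By symmetry, regularity needs checking only at the generic points of the components of $Y_3\cap\{q_{12}=0\}$, listed in Lemma \ref{geom}(b). At these points $\xi_I\neq0$, so $P^\sharp$ identifies $\operatorname{coker}P$ with the vector bundle $\ker P$. Thus we may test the restriction of $P^\sharp S_{123}$ to $Y_3$.

Let $d\geq5$, or let $d=4$ and $\Gamma\neq\Gamma'$. Then $Y_2$ is reduced, so $q_{12}$ vanishes to first order along $X(\Gamma,\Gamma')$, by the fibre bundle description in Lemma \ref{geom}. For general $(\eta,\xi_3)\in\Gamma'$, the fibre of $\Gamma$ over $\eta$ spans either $\eta^\perp$ or a null plane not containing $\xi_3$. Neither is orthogonal to $\xi_3$. So $q_{13}=-q_{23}$ is not identically zero on $X(\Gamma,\Gamma')$. By Lemma \ref{fact}, the residue of $P^\sharp S_{123}$ is $(a_1\circ a_2)\circ a_3$, and regularity means that it vanishes.

Let $d=3$, or let $d=4$ and $\Gamma=\Gamma'$. For a suitable orientation, $X(\Gamma,\Gamma')$ is given by $\lambda_1=\lambda_2=\lambda_3$. The Jacobi identity is necessary by Theorem \ref{thm1}. If it holds, construct $A$ up to degree two as above. By (\ref{ZI}) and (ii), $P^\sharp S_{123}$ is regular on the open subset of $Y_3$ with coordinate ring $\mathcal R_3/\mathfrak p_3$. This subset meets $X(\Gamma,\Gamma')$.

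The exceptional component $\eta=0$ gives the last condition in (c). \hfill$\blacksquare$

\section{Classification of simple gauge algebras}\label{sec:class}

In this section $\g$ is a simple gauge algebra, and we prove Theorem \ref{thm3}.

\subsection{Brackets without derivatives in the spectral parameter}

Assume that $d=4$, or that $d=3$ and $f\cdot g=0$. The bracket $B=B_{k,l}$ is then $\K$-bilinear, and we let $k,l$ range over $\K^{d-2}$.

\begin{lemma}\label{poly}
In a suitable frame, $B_{k,l}$ is a polynomial in $k,l$.
\end{lemma}

\begin{pf}
Write $B=\tilde B/q$, where $\tilde B$ has entries in $\K(k)[l]$, and $q\in\K[k,l]$ has no nonconstant factor that depends on $k$ alone. The coefficients of $\tilde B(f,\cdot)$ at the monomials in $l$ define a linear map $\Phi:\K(k)^m\to\K(k)^p$. It is injective, since $\g$ has no centre.

Put $L=\Phi^{-1}(\K[k]^p)$. The quotient $\K[k]^p/\Phi(L)$ is torsion-free, hence locally free outside codimension two. The module $L$ is reflexive, hence free, as there are at most two variables. Take a basis of $L$ as the frame. Then the following holds for each value of $k$ outside a set of codimension two, and for indeterminate $l$: the map $f\mapsto B_{k,l}(f,\cdot)$ is regular and injective on $\K^m$.

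The Jacobi identity reads
$$B_{k_1+k_2,l}\big(B_{k_1,k_2}(f,g),\cdot\big)=B_{k_1,k_2+l}\big(f,B_{k_2,l}(g,\cdot)\big)-B_{k_2,k_1+l}\big(g,B_{k_1,l}(f,\cdot)\big).$$
Suppose that $B_{k_1,k_2}(f,g)$ has a pole along a hypersurface. At a general point of it, $k_1$, $k_2$ and $k_1+k_2$ all avoid the exceptional set, so the right-hand side is regular. The leading coefficient of the pole then lies in the kernel of an injective map, a contradiction.
\end{pf}

Thus $L$ is a finite Lie pseudoalgebra over $\K[k]$ in the sense of \cite{BDK}. Put $L_1=[L,L]$. Since $\g$ is simple, every nonzero ideal of $L$ or of $L_1$ has rank $m$. The corresponding quotient is a torsion module, and is therefore abelian, because torsion elements of a Lie pseudoalgebra are central \cite{BDK}. Applied to the ideal $[L_1,L_1]$ of $L$, this gives $[L_1,L_1]=L_1$. Applied to the ideals of $L_1$, it then shows that $L_1$ is simple.

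We now use the main theorem of \cite{BDK}, proved in \cite{DK} for one variable. Let $\mathfrak d$ be a finite-dimensional Lie algebra over an algebraically closed field of characteristic zero. Then every finite simple Lie pseudoalgebra over $U(\mathfrak d)$ is a current pseudoalgebra over a simple finite-dimensional Lie algebra, or over a pseudoalgebra of type $W$, $S$, $H$ or $K$ attached to a subalgebra $\mathfrak d'\subset\mathfrak d$.

Our $\mathfrak d$ is abelian of dimension $d-2\leq2$. The possibilities are $\operatorname{Cur}\mathfrak s$ and $\operatorname{Cur}W(\mathfrak d')$ with $\dim\mathfrak d'=1$, together with $H(\mathfrak d,\chi,\omega)$ and $W(\mathfrak d)$ if $d=4$. These are types I and II for $d=3$, and types I--IV for $d=4$.

\subsection{Identities in three dimensions}

From now on $d=3$, and the product $fg=f\cdot g$ is not zero. It is commutative, by skew-symmetry of the bracket. Let $\partial$ act on $\g_k$ as multiplication by $k$. For $\theta\in\K$ we have
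\begin{equation}\label{symb}
[f,\theta g]=\theta[f,g]+\theta'(\partial f)g.
\end{equation}
In particular, $[\K f,\K g]\subset\K[f,g]+\K[\lambda f,g]$ for homogeneous $f,g$ of nonzero degrees.

Fix a large integer $k_0$ and let $\h=\bigoplus\g_k$, the sum over integers $k\geq k_0$. The bracket and the product are defined everywhere on $\h$, and $\partial$ is an invertible derivation of both. Products or brackets of two subbundles span a subbundle. By Zariski density of the integers, its fibre at a large integer $k$ is spanned by the values at $(j,k-j)$, where $j$ runs over a fixed finite set of integers. These integers can be taken as large as we wish.

Substitute $e,f,\theta g$ into the Jacobi identity. The coefficient of $\theta''$ gives $e(fg)=f(eg)$, so the product is associative. The coefficient of $\theta'$ says that the trilinear map $T$ defined by
\begin{equation}\label{T}
[e,fg]=[e,f]g+f[e,g]+T(\partial e,f,g)
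\end{equation}
is symmetric in its first two arguments. So $T$ is totally symmetric. Put
$$\rho(e,f,g,h)=T(e,f,gh)+eT(f,g,h)+fT(e,g,h).$$
Applying (\ref{T}) twice gives
\begin{equation}\label{rho}
[e,fgh]=[e,f]gh+[e,g]fh+[e,h]fg+\rho(\partial e,f,g,h)-(\partial e)T(f,g,h).
\end{equation}
So $\rho$ is symmetric in $f,g,h$ as well as in $e,f$, and hence totally symmetric.

For $u\in\h$ write $t=T(u,u,u)$ and $\rho_u=\rho(u,u,u,u)$. Expanding $[u^2,u^2]=0$ by (\ref{T}) gives $2\rho(u,u,u,\partial u)=6uT(u,u,\partial u)$, that is,
\begin{equation}\label{drho}
\partial\rho_u=4u\,\partial t.
\end{equation}
The polarised form of (\ref{drho}) expresses $T(e,f,gh)$ through the four products $eT(f,g,h),\dots,hT(e,f,g)$. Let $\h^a$ be the powers of $\h$ for the product, with $\h^0=\h$. Induction on $a+b+c$ gives $T(\h^a,\h^b,\h^c)\subset\h^{a+b+c-2}$ for $a,b,c\geq1$. Then (\ref{T}) and induction on $a+b$ give
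\begin{equation}\label{filt}
[\h^a,\h^b]\subset\h^{a+b-2}.
\end{equation}
The subbundles $\g^a$ stabilise, and by (\ref{filt}) the stable one is an ideal. So either the product is nilpotent, or $\g^2=\g$.

\subsection{The product is not nilpotent}

Let $\Ann=\{a\in\h:a\h=0\}$. For $a\in\Ann$, identity (\ref{T}) gives
\begin{equation}\label{ann}
[a,e]g=T(a,\partial e,g),\qquad [a,eg]=\partial T(a,e,g).
\end{equation}
An element $w$ of a Lie algebra is a {\it sandwich} if $(\ad w)^2=0$. Grishkov \cite{Gr} proved that, in characteristic zero, the ideal generated by a sandwich is locally nilpotent.

\begin{lemma}\label{nosand}
If $k_0$ is large enough, $\Ann$ contains no nonzero sandwich of $\h$.
\end{lemma}

\begin{pf}
A central element $f\in\g_j$ satisfies $fg=0$ for all $g$, by (\ref{symb}). Differentiating this relation in $\lambda$ expresses $f'g$ linearly through $f$. So centrality is a $\K$-linear condition, rational in $j$. Since $\g$ is simple, we can choose $k_0$ so that $\h$ has no centre.

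Suppose that $w\in\Ann$ is a nonzero sandwich. Passing to its top component, we may assume it homogeneous. As $w^2=0$, it remains a sandwich in the complex Lie algebra $\h\rtimes\C\lambda\partial$. The ideal $\mathfrak i$ that it generates there is locally nilpotent, graded and closed under multiplication by $\lambda$. Its span $\K\mathfrak i$ is an ideal of $\h$.

In large degrees $\K\mathfrak i$ contains the nonzero subbundle spanned by $[w,\g]$. Hence it contains the ideal generated by this subbundle, which is $\g$. Say that $\g_k\subset\K\mathfrak i$ for $k\geq k_1$. Since $[\g,\g]=\g$, there is $k_2$ such that each $\g_k$ with $k>k_2$ is spanned by the $[\g_j,\g_{k-j}]$ with $k_1\leq j\leq k_2$ and $k-j\geq k_1$.

Choose bases of $\g_{k_1},\dots,\g_{k_2}$ inside $\mathfrak i$, and adjoin their multiples by $\lambda$. By induction on $k$, the subalgebra generated by this finite set spans $\g_k$ over $\K$ for all $k\geq k_1$. So it is not nilpotent, a contradiction.
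\end{pf}

\begin{proposition}\label{nil}
The product is not nilpotent.
\end{proposition}

\begin{pf}
Suppose that $\h^n=0\neq\h^{n-1}$, where $n\geq3$. We find a nonzero sandwich in $\h^{n-1}\subset\Ann$, contrary to Lemma \ref{nosand}.

\medskip

\noindent{\bf Case $n\geq5$.} For $w\in\h^{n-1}$, (\ref{filt}) gives $[w,[w,\h]]\subset\h^{2n-5}=0$.

\medskip

\noindent{\bf Case $n=4$.} By (\ref{ann}) and (\ref{rho}),
\begin{equation}\label{four}
T(fgh,e,v)=ev\,T(f,g,h)-v\rho(e,f,g,h).
\end{equation}
So $v\rho(e,f,g,h)$ is symmetric in $e,v$, and hence in all five arguments. We first show that it vanishes.

Put $C=u\rho_u$. By symmetry $u\,\partial\rho_u=\frac45\partial C$, so (\ref{drho}) gives $u^2\partial t=\frac15\partial C$. Next, $T(u,u,u^2)=\rho_u-2ut$, and $T(u,u,u^3)=u^2t-C$ by (\ref{four}). The definition of $\rho$ therefore gives
$$\rho(u,u,u,u^2)=T(u,u,u^3)+2uT(u,u,u^2)=C-3u^2t.$$
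On the other hand, polarising (\ref{drho}) gives
$$\partial\rho(u,u,u,u^2)=u^2\partial t+3u\,\partial T(u,u,u^2)=7u^2\partial t-6u(\partial u)t.$$
Comparing the two, we get $\partial C=10u^2\partial t=2\partial C$. So $C=0$.

Thus $\rho$ takes values in $\Ann\cap\h^2$, and $u\,\partial t\in\Ann$. Linearising the last relation gives $e\,\partial t+3u\,\partial T(u,u,e)\in\Ann$. Multiplying by $\partial t$, we get $e(\partial t)^2=0$ for all $e$.

Choose $u$ with $u^3\neq0$, and put $w=\partial(u^3)=3u^2\partial u$. By (\ref{rho}), $[w,e]=(\partial e)(\partial t)$ modulo $\Ann\cap\h^2$. By (\ref{ann}) and (\ref{four}), $[w,a]=\partial(a\,\partial t)$ for $a\in\h^2$. Hence $[w,[w,e]]=\partial\big((\partial e)(\partial t)^2\big)=0$.

\medskip

\noindent{\bf Case $n=3$.} Now (\ref{rho}) reads $\rho(e,f,g,h)=eT(f,g,h)$. So $u\,\partial t=\frac34\partial\rho_u$, and (\ref{drho}) forces $\rho=0$. Thus $T$ takes values in $\Ann$, and $[\h^2,\h]\subset\Ann$.

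For $a\in\Ann$ put $c_ae=[a,\partial^{-1}e]$, and let $\gamma_a$ be the restriction of $\partial^{-1}\ad a$ to $\h^2$. By (\ref{ann}),
$$\gamma_a(eg)=(c_ae)g=e(c_ag).$$
It follows that the operators $\gamma_a$ commute with each other. Also $\gamma_a=0$ for $a\in\h^2$, that is, $[\h^2,\h^2]=0$. Therefore
\begin{equation}\label{Theta}
[hv,[fg,e]]=\partial\,\Theta(\partial e,f,g,h,v),\qquad\text{where}\quad\Theta(e,f,g,h,v)=\gamma_{T(e,f,g)}(hv).
\end{equation}
Since $\ad(fg)$ and $\ad(hv)$ commute, $\Theta$ is totally symmetric. Applying $c_a$ to its last argument, and hence to any argument, turns $\Theta$ into $\gamma_a\Theta$.

Let the five arguments be homogeneous of total degree $k$, with $e$ of degree $l$. Let $a\in\Ann$ have degree $j$, and apply $\ad a$ to (\ref{Theta}). By the Leibniz rule, the left-hand side gives $l(k+j)(k+3j)\gamma_a\Theta$. The right-hand side gives $l(k+j)k\,\gamma_a\Theta$. So $\gamma_a\Theta=0$.

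Thus the values of $\Theta$ lie in $\h^2$ and commute with $\Ann\supset[\h^2,\h]$, so they are sandwiches. If $\Theta=0$, every element of $\h^2$ is a sandwich by (\ref{Theta}).
\end{pf}

\subsection{Vector fields on the minitwistor plane}

It remains to treat the case $\g^2=\g$.

\begin{lemma}\label{unit}
There is a unital commutative $\K$-algebra $R$ of dimension $m$, and a frame in which $\g_k=R\,1_k$ and $(f1_k)(g1_l)=fg\,1_{k+l}$.
\end{lemma}

\begin{pf}
Since $\g^2=\g$, the graded commutative algebra $\K\oplus\h$ is finitely generated. Choose a homogeneous $h\in\h$ outside all its associated primes other than $\h$. In large degrees multiplication by $h$ is injective, and hence bijective.

Let $R$ be the degree zero part of the localisation at $h$. It has dimension $m$. For large $k$ it acts on $\g_k$ by matrices rational in $k$, and the product is $R$-bilinear. When $k$ is a large multiple of $\deg h$, the module $\g_k$ is free of rank one, and products of generators are generators. So the same holds for generic $k$.

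The products of a rational generator define a symmetric rational $2$-cocycle on $\mathbb G_a$ with values in $R^\times$. Classes of such cocycles embed in the group of commutative extensions of $\mathbb G_a$ by $R^\times$ \cite[Ch.~VII, \S1]{Serre}. These extensions split, because a connected commutative linear group in characteristic zero is a product of a torus and a vector group. So the generator can be rescaled to satisfy $1_k1_l=1_{k+l}$.
\end{pf}

For $e,g\in R$ write $[e1_k,g1_l]=b(e,g;k,l)\,1_{k+l}$.

\begin{lemma}\label{form}
The bracket has the form
\begin{equation}\label{b}
b(e,g;k,l)=k\,e\nabla g-l\,g\nabla e+\frac lk\,gN(e)-\frac kl\,eN(g)+\frac{k}{k+l}N(eg)+\omega(e,g).
\end{equation}
Here $N$ is $\K$-linear, $\omega$ is $\K$-bilinear, and $g\mapsto\nabla g-g\nabla1$ is a derivation of $R$ extending $d/d\lambda$. Moreover,
\begin{equation}\label{omega}
\omega(e,g)+\omega(g,e)=-N(eg),\qquad \omega(e,fg)-g\,\omega(e,f)-f\omega(e,g)=fg\,N(e).
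\end{equation}
\end{lemma}

\begin{pf}
Put $\beta=b/k$. By (\ref{T}), the expression
\begin{equation}\label{sym}
\beta(e,fg;k,l+j)-g\,\beta(e,f;k,l)-f\beta(e,g;k,j)
\end{equation}
is symmetric in the pairs $(e,k)$, $(f,l)$, $(g,j)$. Apply $\partial_k\partial_l\partial_j$, exchange the first two pairs, and put $f=1$. This shows that $\partial_k\partial_l^2\beta(e,g;k,l)=\nu(eg;k+l)$ for some function $\nu$.

Applying $\partial_k^2\partial_l^2$ to the skew-symmetry relation $k\beta(e,g;k,l)+l\beta(g,e;l,k)=0$ gives $\zeta\,\partial_\zeta\nu+4\nu=0$, where $\zeta=k+l$. So $\nu(g;\zeta)=-6N(g)\zeta^{-4}$ for some map $N:R\to R$.

It follows that $\tilde b=b-kN(eg)/(k+l)$ differs from some $kU(e,g;l)$ by a function affine in $l$. By skew-symmetry, $\tilde b-kU(e,g;l)+lU(g,e;k)$ is affine in each of $k$ and $l$, and its nonconstant terms can be absorbed into $U$. Thus
$$b=\frac k{k+l}N(eg)+\omega(e,g)+kU(e,g;l)-lU(g,e;k),$$
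where $\omega$ does not depend on $k,l$ and satisfies the first relation (\ref{omega}).

Put $U(e,g;l)=V(e,g;l)-eN(g)/l$. Subtract from (\ref{sym}) the symmetric expression
$$\frac{N(efg)}{k+l+j}+\sum_{\rm cyclic}\Big(\frac{fg\,N(e)}k-\frac{e\,N(fg)}{l+j}\Big).$$
What remains is again symmetric, and equals
\begin{multline*}
V(e,fg;l+j)-gV(e,f;l)-fV(e,g;j)+\tfrac1k\big(\omega(e,fg)-g\omega(e,f)-f\omega(e,g)-fgN(e)\big)\\
-\tfrac lk\big(V(fg,e;k)-gV(f,e;k)\big)-\tfrac jk\big(V(fg,e;k)-fV(g,e;k)\big).
\end{multline*}
Its derivative $\partial_l\partial_j$ is the second derivative of $V(e,fg;\cdot)$ at $l+j$. By symmetry, its derivative $\partial_k\partial_l$ is a function of $k+l$. But the latter visibly depends on $k$ alone. So $V=V_0+V_1l+V_2l^2$, and we treat the homogeneous parts in $k,l,j$ separately.

{\it Degree $2$.} There is no term $k^2$, so there is no term $l^2$. Hence $V_2(e,g)=g\,v(e)$ for some $v$. Comparing the coefficients of $lj$ and $kl$ gives $eg\,v(f)-e\,v(fg)=2ef\,v(g)$. For $e=f=1$ this reads $3v(g)=g\,v(1)$, so $v=0$.

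{\it Degree $1$.} There is no term $k$, so there is no term $l$. This says that $V_1(e,g)-V_1(g,e)$ is $R$-linear in $g$. Being skew, it is zero, and $V_1$ drops out of $b$.

{\it Degree $0$.} There is no term $k/l$, so there is no term $l/k$. Hence $V_0(e,g)=e\nabla g$ for some $\nabla$. The constant term $e(\nabla(fg)-g\nabla f-f\nabla g)$ is symmetric, so it equals $-efg\nabla1$. This is the derivation property.

{\it Degree $-1$.} There is no term $1/l$, so there is no term $1/k$. This is the second relation (\ref{omega}).

Finally, substituting (\ref{b}) into (\ref{symb}) shows that $N$ and $\omega$ are linear over $\K$, and that $\nabla(\theta g)=\theta\nabla g+\theta'g$.
\end{pf}

\begin{proposition}\label{plane}
If $\g^2=\g$, then $\g$ is of type III or IV.
\end{proposition}

\begin{pf}
Choose a $\K$-algebra homomorphism $\chi:R\to\K$. Put $\alpha=\chi\circ N$ and $c=\chi(\nabla1)$. We show that $\chi$ and $\alpha$ define a homomorphism from $\g$ to vector fields.

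By (\ref{omega}), the commutator of $\omega(e,\cdot)$ with multiplication by $f$ is multiplication by $\omega(e,f)+fN(e)$. This operator commutes with multiplication by $f$, so it is nilpotent by Jacobson's lemma. Together with the first relation (\ref{omega}), this gives
\begin{equation}\label{chi}
\chi(\omega(e,f))=-\alpha(e)\chi(f),\qquad \alpha(ef)=\alpha(e)\chi(f)+\chi(e)\alpha(f).
\end{equation}

Consider the Jacobi identity for $e1_k$, $f1_l$, $g1_j$. Only the term $[[e1_k,f1_l],g1_j]$ can have a pole at $\zeta=k+l=0$, so it has none. By (\ref{b}), the coefficient of $\zeta^{-2}$ gives $N^2=0$. The coefficient of $\zeta^{-1}$ is then
$$jk\,g\big(N(e\nabla f+f\nabla e)-\nabla N(ef)\big)+j\,gN\big(\omega(e,f)+eN(f)-fN(e)\big)+k\,\omega(N(ef),g).$$
The three terms vanish separately. We put $g=1$ and apply $\chi$ to the first two.

We have $\alpha\circ N=0$, so $\alpha(eN(f))=\alpha(e)\alpha(f)$. Hence the second term gives $\alpha\circ\omega=0$. In characteristic zero, derivations preserve minimal primes, so $\chi(\nabla f)=\chi(f)'+c\chi(f)$. With $e=1$, the first term now gives $\alpha(\nabla f)=\alpha(f)'-\alpha(\nabla1)\chi(f)$. Taking $f=1$ shows that $\alpha(\nabla1)=0$. Hence $\alpha(\nabla f)=\alpha(f)'$.

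Writing $\chi_e=\chi(e)$ and $\alpha_e=\alpha(e)$, we obtain from (\ref{b}) and (\ref{chi}):
\begin{align*}
\chi(b)&=k\chi_e(\chi_g'+c\chi_g)-l\chi_g(\chi_e'+c\chi_e)+\frac{1}{k+l}\Big(\frac{l^2}k\alpha_e\chi_g-\frac{k^2}l\chi_e\alpha_g\Big),\\
\alpha(b)&=k\alpha_e(\chi_g'+c\chi_g)+k\chi_e\alpha_g'-l\alpha_g(\chi_e'+c\chi_e)-l\chi_g\alpha_e'+\Big(\frac lk-\frac kl\Big)\alpha_e\alpha_g.
\end{align*}
These are the commutation relations of the vector fields
$$\exp(kx)\Big(k\chi_g\,\partial_\lambda+\big(\alpha_g/k-\chi_g'-c\chi_g\big)\partial_x\Big).$$
In particular, $\ker\chi\cap\ker\alpha$ is a proper ideal of $\g$, so it is zero. If $\alpha=0$, we obtain type III. Otherwise $\chi$ and $\alpha$ are independent, because $\alpha(1)=0$. Then we obtain type IV, with coordinates $k\chi$ and $\alpha/k-c\chi$.
\end{pf}

Together with Sect.~4.1 and Proposition \ref{nil}, this proves Theorem \ref{thm3}.

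\section{Fourfolds in ${\bf Gr}(3,5)$}\label{sec:gr}

Consider a germ of a non-degenerate analytic fourfold in ${\bf Gr}(3,5)$. By \cite[Sect.~3]{DFKN}, a transformation from ${\bf SL}(5)$ brings the associated system to the form
\begin{equation}\label{gr}
u_y-v_x=F^1,\qquad u_t-v_y=F^2,
\end{equation}
where $F^1,F^2$ are series in $u_x,v_x,v_y,v_t$ that start with quadratic terms. This is a system (\ref{main}) with one Dirac block. On a wave, the four derivatives are equal to $k_if_i(1,\lambda_i,\lambda_i^2,\lambda_i^3)$.

\begin{proposition}\label{hydro}
System (\ref{gr}) is integrable in our sense if and only if it is integrable by hydrodynamic reductions.
\end{proposition}

\begin{pf}
Suppose that (\ref{gr}) is integrable by hydrodynamic reductions, and let $n\geq3$. For generic $\lambda_1,\dots,\lambda_n$ there is a reduction given by commuting flows
$$R^i_y=\mu^i(R)R^i_x,\qquad R^i_t=\nu^i(R)R^i_x,\qquad \mu^i(0)=\lambda_i,\quad\nu^i(0)=\lambda_i^2.$$
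The first derivatives of $u,v$ are functions of $R$, and the linear term in $R^i$ is a nonzero multiple of the $i$-th wave.

We seek $R^i=\epsilon_ie^{\xi_i\cdot{\bf x}}+\dots$ as a multi-wave series. The $y$-equations determine it, with denominators $\sum_{j\in J}k_j(\lambda_j-\lambda_i)$, $|J|\geq2$. The $t$-equations then follow from commutativity. Recovering $u,v$ requires only division by $k_J$. None of these denominators vanishes on the irreducible quartic $Y_n$. So (\ref{rec}) is solvable at a general point of $Y_n$, including its last step. Hence $P^\sharp S_I=0$ on $Y_n$, and $(W_n)$ follows by induction.

Conversely, let (\ref{gr}) be integrable in our sense. By \cite[Theorem 1 and its proof]{DFKN}, every non-degenerate $2$-jet is the $2$-jet of a fourfold integrable by hydrodynamic reductions. Take the one that agrees with (\ref{gr}) to second order. Both systems satisfy all the conditions $(W_n)$.

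Suppose that the two systems first differ in degree $n\geq3$. The difference of the right-hand sides has symbol $k_1\cdots k_n\Phi^a(\lambda_1,\dots,\lambda_n)$, $a=1,2$. It is annihilated by $P^\sharp(\xi_I)$ on $Y_n$, so $\sum_ik_i(\Phi^2-\lambda_i\Phi^1)$ vanishes on $Y_n$. This polynomial is linear in $k$, while $Q(\xi_I)$ is quadratic. So $\Phi^2=\lambda_i\Phi^1$ for all $i$, and $\Phi^1=\Phi^2=0$. The vectors $(1,\lambda,\lambda^2,\lambda^3)$ span $\C^4$, so the difference is zero, a contradiction.
\end{pf}

\noindent{\bf Remark.} The gauge algebra of (\ref{gr}) can be written down explicitly. Let $k_1k_2\Phi^a(\lambda_1,\lambda_2)$ be the symbols of the quadratic terms, and put $\phi^a(\lambda)=\Phi^a(\lambda,\lambda)$. These are arbitrary polynomials of degree at most six. With $p=\phi^2-\lambda\phi^1$, formula (\ref{vertex}) gives
$$[f,g]=p\,(f_xg'-g_xf')+\tfrac12(p'+\phi^1)(f_xg-g_xf).$$
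If $p=0$, the algebra is abelian or of type II. Otherwise the rescaling $f\mapsto pf$ shows that it is of type III, with $c=(\phi^1-p')/(2p)$. In the generic case it consists of vector fields preserving the area form
$$\prod_{i=1}^7(\lambda-z_i)^{\sigma_i}\,dx\wedge d\lambda,\qquad \sum_{i=1}^7\sigma_i=-4,$$
where the $z_i$ are the roots of $p$. There are four cross-ratios and six independent exponents. These numbers match the dimension of the fourfold and the six-dimensional moduli space found in \cite{DFKN}.

\section{Concluding remarks}

For systems (\ref{main}), the absence of wave production forces self-duality in dimensions three and four, and leaves only a nilpotent interaction in higher dimensions. No simple type appears beyond the known ones. Several questions remain.

\begin{itemize}
\item Our results are formal in the field. We do not claim convergence of the systems constructed in Proposition \ref{three} or of their Lax pairs. It would also be useful to know when the Lax pair can be made local.

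\item Theorem \ref{thm3} describes the simple factors over the algebraic closure of $\C(\lambda)$. A list of equations would also require their extensions, and their behaviour at special values of $\lambda$. The Remark in Sect.~\ref{sec:gr} illustrates how parameters arise from the latter.

\item We assumed translation invariance and a linear part built from wave and Dirac operators. Equations with other dispersion relations, such as the dispersive KP equation, are outside our scope. So are linear parts with nontrivial Jordan structure along the null cone.
\end{itemize}

\end{document}
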